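\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BREAK}{\textsl{BREAK}}

\begin{document}

\title{Self-Assembly of Arbitrary Shapes from Thin DNA Strips:\\
A Simple Proof of the Kolmogorov Bound at Logarithmic Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demaine, Patitz, Schweller, and Summers showed that, if an enzyme may dissolve
all RNA tiles once, then every finite shape $S$ self-assembles with full
connectivity from $O(K(S)/\log K(S))$ tile types at scale $O(\log |S|)$, where
$K$ denotes Kolmogorov complexity. We give a simpler, self-contained proof,
with two stages, temperature~$2$, and scale factor
$8\lceil\log_2|S|\rceil+12$. We cut the scaled shape into strips of constant
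height. All of the strips are then cast in one straight channel, whose sides
are formed by the turns of two zig-zag computations.
\end{abstract}

\section{Introduction}

In tile self-assembly \cite{Win98,RW00}, square tiles that model DNA molecules
stick together along matching edges. A basic measure of the cost of a shape is
the number of tile types needed to build it. Soloveichik and Winfree
\cite{SW07} proved that $O(K(S)/\log K(S))$ types suffice for some scaled copy
of any finite shape $S$. Their assembly contains the computation that generates
$S$, so its scale factor grows with the running time of that computation.

Demaine, Patitz, Schweller, and Summers \cite{DPSS11} removed this dependence
in the \emph{Staged RNA Assembly Model} of Abel et al.~\cite{Abel10}, where an
enzyme can destroy the computation once it has finished. They obtain the same
tile complexity at scale $O(\log|S|)$, with every pair of adjacent tiles
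bonded. Their \emph{pod construction} builds a square DNA block for each point
of $S$, with binary teeth on four sides. Gadgets rotate the description of each
side into position, an RNA cast grows around each block, and a specially
designed DNA tile set fills the cast. Constant scale has since been reached
using chemical reaction networks \cite{SchW15} and repulsive glues
\cite{LSW16}, but those results concern different models. We know of no other
proof for the RNA model.

\paragraph{Our results.}
We reprove the main theorem of \cite{DPSS11}, their full connectivity theorem,
with no loss in any parameter (Table~\ref{tab:summary}). Three things make the
proof simpler.
\begin{enumerate}
\item \emph{The DNA pieces have constant height}, with teeth only on the top
and bottom. Every column of a piece is therefore described by one letter of a
fixed alphabet. No information has to be rotated or routed around a piece.
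\item \emph{The cast is part of the computation.} A zig-zag simulation of a
Turing machine has to turn around after each pass. We let it turn at a depth
chosen by its output, and these turns are the cast. The same simulation unpacks
the program for $S$.
\item \emph{The DNA glues are given by one formula}, which makes full
connectivity automatic. One short lemma excludes every wrong contact between
pieces, and another reduces two-handed growth to growth one tile at a time.
\end{enumerate}
We use no earlier self-assembly theorem. The further results of \cite{DPSS11},
on addressability, unscaled shapes, and patterns, are not treated here.

\begin{table}[t]
\centering
\small
\begin{tabular}{l|c|c|c|c}
\textbf{Shape $S$ with $n$ points} & \textbf{Tile Types} & \textbf{Stages} &
\textbf{Scale} & \textbf{Connectivity}\\ \hline
Seeded growth \cite{SW07} & $O(K(S)/\log K(S))$ & 1 & unbounded & partial\\ \hline
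Pods \cite{DPSS11} & $O(K(S)/\log K(S))$ & 2 & $O(\log n)$ & full\\ \hline
Strips (Thm.~\ref{thm:main}) & $O(K(S)/\log K(S))$ & 2 &
$8\lceil\log_2 n\rceil+12$ & full\\ \hline
\end{tabular}
\caption{The strip construction and its predecessors.}
\label{tab:summary}
\end{table}

Several ideas are borrowed. From \cite{DPSS11} we take the plan of computing,
casting DNA pieces, and dissolving the rest. The idea of a cast that grows as a
path and is filled by DNA tiles with two input sides is also theirs. Teeth
serve as addresses already in \cite{DDF08}. Storing logarithmically many bits
per tile type is due to \cite{ACGH01,SW07}. Zig-zag simulations are standard
\cite{CFS11}, as is the marking of glues as inputs and outputs (see, e.g.,
\cite{DHP24}). Seeded systems can be made safe for two-handed growth by
replacing tiles with blocks \cite{Luh08,Can13}; our Lemma~\ref{lem:root} shows
directly that no replacement is needed here.

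\section{Preliminaries}

A \emph{shape} is a nonempty set $S\subseteq\Z^2$ that is connected under
horizontal and vertical adjacency. Its \emph{$c$-scaling} is
$S^c=\{(x,y)\mid(\lfloor x/c\rfloor,\lfloor y/c\rfloor)\in S\}$. For a fixed
universal Turing machine $U$, the \emph{Kolmogorov complexity} $K(S)$ is the
length of a shortest binary program on which $U$ lists the points of $S$. We
assume $K(S)\ge2$, which excludes only finitely many shapes; for these, use a
longer program.

We work at temperature $2$ in the model of \cite{Abel10,DPSS11}, which is
defined in Sections~\ref{app:2ham} and~\ref{app:rna}. As in the
temperature-$2$ full connectivity construction of \cite{DPSS11}, only the
terminal supertiles of one stage enter the next.

Every glue label of positive strength that we use includes an arrow
perpendicular to its edge. The glue is an \emph{input} of a tile if the arrow
points into the tile, and an \emph{output} otherwise. Matching glues have the
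same arrow, so every bond is directed from an output to an input. Arrows are
only part of the labels and do not change the rules of binding.

\subsection{Complexity Measures}

The \emph{tile complexity} of a system is its number of tile types, and its
\emph{stage complexity} is its number of stages. It uniquely produces $S$ with
\emph{scale factor} $c$ if all terminal supertiles of its last stage have shape
$S^c$. It has \emph{full connectivity} if any two adjacent tiles in such a
supertile are bonded.

\section{The Strip Construction}

\begin{theorem}\label{thm:main}
Every finite shape $S$ is uniquely produced, with scale factor
$8\lceil\log_2|S|\rceil+12$ and full connectivity, by a temperature-$2$ staged
RNA assembly system of tile complexity $O(K(S)/\log K(S))$. The system has two
stages: one tile addition and one \BREAK.
\end{theorem}

We present the construction backward. We first cut the scaled shape into strips
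(Section~\ref{sec:strips}) and show that they can only fit together correctly
(Section~\ref{sec:target}). We then design one assembly that holds all of the
strips in an RNA cast (Section~\ref{sec:cast}) and show that it is the unique
product of the first stage (Section~\ref{sec:first}). Figure~\ref{fig:strips}
shows an example.

\begin{figure}[t]
\centering
\begin{minipage}{0.72\textwidth}
\small
\begin{verbatim}
C C C C C C
C C C C C C
C C C C C C                    upper computation
C C C C C C          row  4     u u u u u u u u
B C C C C B          row  3     u B u u u u B u
B C B B C B          row  2     u B u B B u B u
B B B B B B          row  1     u B B B B B B u
B B B B B B          row  0     u B B B B B B u
A B B B B A          row -1     l l B B B B l l
A B A B A A          row -2     l l B l B l l l
A A A A A A          row -3     l l l l l l l l
A A A A A A                    lower computation
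\end{verbatim}
\end{minipage}
\caption{Each letter is two tiles wide and one tile high. Left: a single point
at scale $12$, cut into strips \texttt{A}, \texttt{B}, \texttt{C}. Right: strip
\texttt{B} in the channel, between the upper cast \texttt{u} and the lower cast
\texttt{l}. The rightmost double column is the wall of \texttt{B}.}
\label{fig:strips}
\end{figure}

\subsection{The Strips and Their Glues}\label{sec:strips}

Let $n=|S|$, $j=\lceil\log_2n\rceil+1$, $c=8j+4$, and $X=S^c$. Cut each
$c\times c$ square of $X$ into \emph{bricks} of width $c$ and height $4$.
Number the columns of a brick $0,\dots,c-1$ and its rows $0,\dots,3$. Columns
$0,1,c-2,c-1$ are its \emph{rim} columns, and the rest are \emph{inner}. A
\emph{double column} is a pair of columns $\{2i,2i+1\}$, so a brick has $4j$
inner double columns. The number of bricks is
\[
 n(2j+1)\le 2^{j-1}2^{j+1}=2^{2j}\le\binom{4j}{2j}.
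\]
We can therefore give each brick, by a fixed computable rule, a different
\emph{key}: a set of exactly $2j$ of its inner double columns.

If a brick has another brick directly above it, its \emph{socket} consists of
row $3$ in all inner columns, together with row $2$ in the columns of its key.
Remove the socket and give it to the brick above, where we call it the
\emph{plug}. A brick modified in this way is a \emph{block}. A \emph{strip} is
the union of the blocks of a maximal horizontal run of adjacent bricks. The
strips partition $X$. In each of its double columns, a block occupies an
interval of rows that contains $\{0,1\}$ and lies within $[-2,3]$. In its rim
columns it occupies exactly the rows $0,\dots,3$.

Give each cell $z=(x,y)\in\Z^2$ the \emph{class}
$\lambda(z)=(\chi(x),\,y\bmod4)$, where
\[
 \chi(x)=\begin{cases}
 r&\text{if $x\equiv r\pmod c$ with $r\in\{-2,-1,0,1\}$,}\\
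 \text{inner}&\text{otherwise.}
 \end{cases}
\]
At each $z\in X$ place the DNA tile with the following four strength-$1$
\emph{DNA glues}:
\[
\begin{array}{ll}
 \text{north: }(\uparrow,\lambda(z)),\qquad &
 \text{south: }(\uparrow,\lambda(z-(0,1))),\\[2pt]
 \text{west: }(\leftarrow,\lambda(z)), &
 \text{east: }(\leftarrow,\lambda(z+(1,0))).
\end{array}
\]
In addition, mark the south or east glue with a star if the neighboring cell on
that side is not in $X$. Call the resulting supertile $\omega$, and regard each
strip as a part of $\omega$.

Any two adjacent tiles of $\omega$ are bonded, and $\omega$ uses $O(1)$ tile
types. The inputs of a DNA tile are its south and east glues. They determine
the tile, because the south glue determines $\lambda(z)$. No output of a DNA
tile is starred.

Each strip is stable. It is connected, and any two of its columns share an
interval of at least two rows. Since its columns also come in identical pairs,
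every bond lies in a $2\times2$ square of the strip. Hence no cut consists of a
single bond.

\subsection{Self-Assembly of the Target Shape}\label{sec:target}

Even a single bond forces two strips into their correct relative position.

\begin{lemma}\label{lem:key}
Let $P$ and $Q$ be strips, possibly equal. If $P$ and the translate $Q+t$ are
disjoint and share a bond, then $t=0$.
\end{lemma}

\begin{proof}
By symmetry, assume that the bond is directed from a cell $z'$ of $Q+t$ to a
cell $z$ of $P$. Its glue is unstarred, so $z'\in X\setminus P$. The cells $z$
and $z'$ are not on opposite sides of a vertical boundary between bricks, since
they would then be rim cells of the same strip. Thus the block of $P$
containing $z$ and the block of $Q+t$ containing $z'$ share the column of $z'$.
The glues match, so $\lambda(z')=\lambda(z'-t)$. Hence the shared column has
the same value of $\chi$ in both blocks, and the vertical offset of the blocks
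is a multiple of $4$.

This offset is not $0$, or the blocks would overlap in the shared column. It is
less than $8$ in absolute value, because the blocks touch. So one block, $H$,
sits four rows above the other, $L$. Number the rows as in $L$.

The block $H$ has a plug. Otherwise $H$ lies in rows $4$ and above, while $L$
lies in rows $3$ and below. The bond would then use a south glue on the bottom
of $H$, and these are starred because $H$ has no brick below it in $X$.

Now $H$ occupies row $3$ in all its inner columns, and $L$ occupies row $3$ in
its rim columns. So no rim column of $L$ is an inner column of $H$. It follows
that $H$ and $L$ span the same columns. If the shared column is a rim column,
this is immediate from its value of $\chi$. If it is inner, then the inner
columns of $H$ and of $L$ are intersecting intervals of equal length. Were they
different, the interval of $H$ would contain a rim column of $L$.

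The plug of $H$ must therefore lie in the socket of $L$, so the key that shaped
this plug is contained in the key of $L$. Keys are distinct and of equal size.
Hence $L$ is the block directly below $H$ in $X$, and $t=0$.
\end{proof}

\begin{lemma}\label{lem:second}
If a stage begins with exactly the strips, then $\omega$ is its only terminal
supertile.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key} and induction, every producible supertile is, up to
translation, a union of strips in their positions in $\omega$. Suppose such a
union is not all of $\omega$. Since $X$ is connected, some brick of a strip in
the union is adjacent to a brick of a missing strip. These bricks are
vertically adjacent, so their rim columns supply four bonds, and the missing
strip can attach. Thus $\omega$ is producible and nothing else is terminal.
Nothing larger is producible, so $\omega$ is terminal.
\end{proof}

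\subsection{Formation of the RNA Cast}\label{sec:cast}

\paragraph{The channel.}
Rows $-3,\dots,4$ of the plane form the \emph{channel}. Lay the strips in it
from west to east, each starting in an even column and with its row $0$ in row
$0$. Follow each strip by one double column without DNA, its \emph{wall}. The
other cells of the channel will hold RNA tiles. Those above a strip belong to
the \emph{upper cast}, and those below it to the \emph{lower cast}. In a double
column without DNA, rows $0,\dots,4$ belong to the upper cast and the remaining
rows to the lower cast. Whenever a cast cell is the south or east neighbor of a
DNA tile, it displays the glue that matches that tile's input.

A \emph{slice} describes one double column: which cells belong to each cast,
and which DNA glues they display. Slices come from a fixed finite alphabet. The
whole layout is a word $w$ of slices, computable from $S$. The \emph{blank}
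slice has no DNA cells and displays no DNA glues, so putting blank slices in
front of $w$ only shifts the layout.

\paragraph{The machine.}
A \emph{sweeping machine} has a finite set of states and a finite tape, whose
end cells are marked. In each \emph{round} it
\begin{enumerate}
\item appends an empty cell to the tape,
\item passes over the old cells from last to first,
\item emits a slice determined by its current state, and
\item passes over all cells from first to last.
\end{enumerate}
At each cell of a pass, a fixed rule replaces the current state and symbol by a
new state and symbol. The state includes the direction of the pass, and it
determines whether the machine halts at the end of a round. The following
routine fact is proved in Section~\ref{app:machine}.

\begin{lemma}\label{lem:machine}
Let $k=K(S)$. There is a sweeping machine with $O(1)$ states and $O(\sqrt k)$
tape symbols that, on a suitable input of length $m=O(k/\log k)$, emits some
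blank slices followed by $w$ and then halts.
\end{lemma}

\paragraph{The two paths.}
We run this machine twice, along two paths of RNA tiles that start from a
common \emph{seed} tile at $(-1,0)$. The \emph{upper path} keeps tape cell $h$
in row $4+h$. It first runs north in column $-1$ to row $4+m$. In round
$i=0,1,\dots$ it does the following.
\begin{itemize}
\item It steps north once and east once, reaching the new tape cell in column
$2i$.
\item It runs south in column $2i$, over the old tape cells and on through the
upper cast cells of the slice emitted in this round.
\item It steps east and runs north in column $2i+1$, through the cast cells and
over the whole tape.
\end{itemize}
The \emph{lower path} is the same with north and south exchanged. It keeps tape
cell $h$ in row $-3-h$ and visits the lower cast cells. Both paths emit the
same slice in the same double column, so together they fill exactly the two
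casts. They share only the seed.

Each tile sends a \emph{control glue} to its successor on its path; the last
tile of a path sends none. The two paths use disjoint labels, and they have two
kinds of tiles besides the seed.
\begin{itemize}
\item A \emph{reading tile} performs one step of a pass. It receives the state
on a strength-$1$ control glue, and the symbol on a strength-$1$ \emph{tape
glue} from its west neighbor. It outputs the new symbol to the east and the new
state on its outgoing control glue. The end marks tell it when the pass is
over.
\item Every other tile is on a \emph{fixed segment}: the initial run to the end
of the input, a two-tile turn beyond the old tape, or a turn in the channel.
Its only input is a strength-$2$ control glue that names the kind of segment,
the position in it, and the machine's state. The initial run outputs the input
symbols to the east. The second tile of a two-tile turn outputs the new empty
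cell to the east. A turn in the channel, which has at most ten tiles, displays
the DNA glues required by its slice.
\end{itemize}
The displayed DNA glues are outputs, on north and west sides that are not
otherwise used. All remaining sides have strength $0$.

Let $\alpha$ consist of the two paths together with the strips in the channel,
and let $T$ be the set of tile types that occur in $\alpha$. The initial runs
use $O(m)$ types, the reading tiles $O(\sqrt k)$, and everything else $O(1)$.
Thus $|T|=O(k/\log k)$. The construction has three properties.
\begin{enumerate}
\item[(a)] The seed has no inputs. Every other type has inputs of total
strength exactly $2$, and is determined by them.
\item[(b)] In $\alpha$, every input and every control output is bonded.
\item[(c)] No supertile over $T$ contains a directed cycle of bonds.
\end{enumerate}
The first two hold by definition. For (c), the outputs of a DNA tile are
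accepted only by DNA tiles. A cycle through a DNA tile would therefore move
only north and west, which is impossible. Bonds between RNA tiles never point
west. A cycle of RNA tiles would therefore stay in one column and cross some
edge in both directions, which is also impossible.

\subsection{Self-Assembly of the Strips}\label{sec:first}

We now start from the single tiles of $T$. Although large supertiles may bind
to each other, everything they produce can also be grown one tile at a time.

\begin{lemma}\label{lem:root}
The tiles of every producible supertile can be listed so that each tile other
than the first, called the \emph{root}, has inputs of total strength $2$, all
bonded to earlier tiles.
\end{lemma}

\begin{proof}
This is trivial for a single tile. Suppose that $\beta$ and $\gamma$ have such
lists and bind to each other. Only the roots can have unbonded inputs, so every
new bond enters a root. In each of $\beta$ and $\gamma$, every tile is
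reachable from the root along directed bonds. If new bonds entered both roots,
we would get a directed cycle, contrary to (c). So all new bonds enter one
root, say that of $\gamma$. They have total strength at least $2$, so by (a)
they cover all of its inputs. List $\beta$ and then $\gamma$.
\end{proof}

The one remaining danger is that a DNA tile takes a cell meant for the upper
cast. The walls prevent this.

\begin{lemma}\label{lem:part}
Every producible supertile is a translate of a part of $\alpha$.
\end{lemma}

\begin{proof}
List the supertile as in Lemma~\ref{lem:root}, and translate it so that its
root agrees with $\alpha$. Let $u$ be a later tile, at position $z$, and assume
that all earlier tiles agree with $\alpha$. We show that $u=\alpha(z)$.

Suppose $u$ is RNA. Its control input comes from an earlier tile, so by (b) the
tile $\alpha(z)$ exists and has the same control input. If this input has
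strength $1$, then both $u$ and $\alpha(z)$ also receive a tape glue from the
same west neighbor. In either case $u=\alpha(z)$ by (a).

Suppose $u$ is DNA. If $\alpha(z)$ is a DNA tile, then it receives its inputs
from the same two neighbors as $u$, and again $u=\alpha(z)$. Otherwise, the
south neighbor of $u$ has a DNA glue on its north side but no DNA tile above it
in $\alpha$. It is therefore a top tile of a strip, and $z$ is a cell of the
upper cast. We show that $z$ is already occupied.

The root is RNA, because the second tile of the list is held by a single bond
of strength $2$. So every earlier DNA tile has its south and east neighbors
among the earlier tiles. Walking south from $u$, we pass through row $0$ and
reach an earlier tile on the lower path. Walking east from the tile met in row
$0$, we reach an earlier tile on the upper path, in the wall of the strip.

Every earlier RNA tile except the root has its predecessor on its path among
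the earlier tiles. Tracing the two paths backward, we find that the root lies
on both, so it is the seed. The earlier tiles thus include the whole upper path
from the seed to the wall. This part of the path visits $z$, which lies west of
the wall, a contradiction.
\end{proof}

\begin{lemma}\label{lem:first}
The only terminal supertile produced from $T$ is $\alpha$.
\end{lemma}

\begin{proof}
By (c), we can order the tiles of $\alpha$ so that all bonds point forward. By
(a) and (b), the seed comes first and the other tiles can attach one at a time
in this order. So $\alpha$ is producible, and by Lemma~\ref{lem:part} it is
terminal.

Let $\beta$ be any other producible supertile, placed inside $\alpha$, and let
$r$ be its root. If $r$ is the seed, then the first tile of $\alpha$ missing
from $\beta$ can attach to $\beta$. Otherwise, consider the tiles of $\alpha$
other than $r$ that have a directed path to $r$. They form a producible
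supertile, since they too can attach in the order above. Every tile of $\beta$
is reachable from $r$, so by (c) this supertile is disjoint from $\beta$. It
binds to $r$ with strength $2$. In both cases $\beta$ is not terminal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first stage, add the $O(K(S)/\log K(S))$ tile types of $T$. By
Lemma~\ref{lem:first}, the stage ends with $\alpha$ alone. The \BREAK{} deletes
the two paths. This leaves exactly the strips, since they are stable and the
walls kept them apart. By Lemma~\ref{lem:second}, the second stage ends with
$\omega$ alone. This supertile is fully connected and has shape $S^c$, where
$c=8\lceil\log_2|S|\rceil+12$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Two-Handed Tile Assembly Model}\label{app:2ham}

A \emph{tile type} assigns to each side of a unit square a \emph{glue}, which
has a label and a strength in $\{0,1,2\}$. Tiles may be translated but not
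rotated. A \emph{supertile} is a finite placement of tiles on $\Z^2$, taken up
to translation. Equal abutting glues of positive strength form a \emph{bond}.
At temperature $2$, a supertile is \emph{stable} if every division of it into
two nonempty parts is crossed by bonds of total strength at least $2$.

A stage begins with a set of stable supertiles, each in unlimited supply, and
these are \emph{producible}. If two producible supertiles can be placed without
overlap so that the bonds between them have total strength at least $2$, then
they \emph{bind}, and their union is producible. A producible supertile is
\emph{terminal} if it binds to no producible supertile.

\subsection{Stages and RNA Removal}\label{app:rna}

Each tile type is made of either DNA or RNA, which has no effect on binding.
The first stage begins with the single tiles. The output of a stage is its set
of terminal supertiles. A \BREAK{} stage deletes all RNA tiles from the output
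of the previous stage, splits what is left into maximal stable supertiles, and
begins with these.

\subsection{Algorithm for the Sweeping Machine of Lemma~\ref{lem:machine}}
\label{app:machine}

Let $b=\lceil\frac12\log_2k\rceil$. Cut a shortest program for $S$ into
$m=\lceil k/b\rceil$ strings of length at most $b$, and put one string in each
input cell. There are fewer than $2^{b+1}\le4\sqrt k$ binary strings of length
at most $b$. Each cell also has a work track over a fixed alphabet, so there
are $O(\sqrt k)$ tape symbols in all.

Let $N$ be the following Turing machine on a one-way infinite tape.
\begin{enumerate}
\item While some input string is nonempty, remove the first bit of the first
such string and append that bit to the work track.
\item Run $U$ on the recovered program to obtain $S$.
\item Compute $w$, leave it on the work track in reverse order, and halt.
\end{enumerate}
Step 1 carries one bit at a time, and the other steps use only the work track.
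So the number of states of $N$ does not depend on $S$.

The sweeping machine keeps the state of $N$ in its own state and marks the cell
scanned by $N$. It simulates one step of $N$ per round, making a left move
during the first pass or a right move during the second. One cell is appended
per round, so $N$ never runs out of tape. These rounds emit blank slices. After
$N$ halts, the first pass of each round picks up and erases the first remaining
letter of $w$ that it meets, and the round emits that letter. The machine halts
at the end of the round that emits the last letter. \qed

\end{document}
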